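\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\bdry}{\partial_\infty\Gamma}
\newcommand{\cflow}{\widetilde{\mathsf{U}_0\Gamma}}

\begin{document}

\title{Affine Anosov representations with isometric center and proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

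\begin{abstract}
We consider affine representations of a word hyperbolic group whose linear part is Anosov and isometric on its center bundle, which may have any dimension. We show that such a representation acts properly if and only if it is affine Anosov, provided that the center has finite holonomy or at most one odd neutral section up to scale. This covers non-swinging representations of split groups, adjoint representations of quasi-split groups, and adjoint representations of Zariski dense convex cocompact groups in rank one. Without either proviso, we show that displacement growing like any positive power of the word length forces the affine Anosov property.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the question of when a proper affine action of a word hyperbolic group is proper for a uniform, dynamical reason.

Margulis \cite{Mar} found proper affine actions of non-abelian free groups on $\bR^3$. His tool was a real number attached to each element, its translation along the neutral eigendirection. For convex cocompact Fuchsian linear parts, Goldman--Labourie--Margulis \cite{GLM} proved that properness is equivalent to these invariants, divided by length, staying on one side of zero and away from it. Ghosh--Treib \cite{GT} placed this result in the theory of Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}. They defined affine Anosov representations into $\SO^0(n+1,n)\ltimes\bR^{2n+1}$. They showed that these are exactly the proper actions whose linear part is Anosov with respect to the stabilizer of a maximal isotropic subspace.

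In that setting the neutral direction is a line, and the hard implication rests on the intermediate value theorem. For other linear parts, such as those in the examples of Smilga \cite{Sm1,Sm2}, the neutral direction is replaced by a center of higher dimension. The Margulis invariants become vectors, and the center may rotate. For irreducible non-swinging representations of split groups, Ghosh \cite{Gh1,Gh2} proved that properness fails if and only if the Margulis invariants stay bounded along a diverging sequence. By his work and that of Kassel--Smilga \cite{KS}, the action is proper if zero lies outside the closure of the normalized Margulis invariants. Bridgeman--Canary--Sambarino \cite{BCS} prove and use this criterion on $\mathfrak{sl}(d,\mathbb C)$. The converse requires one to pass from sublinear growth to boundedness. To our knowledge it was not known for vector valued invariants when zero lies on the boundary of this set, nor in the boundary case for a rotating center.

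Let $\rho:\Gamma\to\mathsf{GL}(V)\ltimes V$ be a representation of a non-elementary word hyperbolic group, with linear part $\varrho$. Suppose that $\varrho$ is $P_k$-Anosov with $2k<\dim V$, so that each pair of distinct points $x,y\in\bdry$ gives a splitting $V=E_x\oplus V^0_{x,y}\oplus E_y$. We say that $\varrho$ has \emph{isometric center} if the spaces $V^0_{x,y}$ carry a continuous invariant Euclidean structure. The center then has a compact \emph{holonomy group} $K$. A \emph{neutral section} is a continuous equivariant family of linear forms $\nu(x,y)$ on $V^0_{x,y}$, and it is \emph{odd} if $\nu(y,x)=-\nu(x,y)$. We call $\rho$ \emph{affine Anosov} if, as in \cite{GT}, some section of the flat affine bundle has flow derivative on which some neutral section is everywhere positive. Precise definitions are in Sections \ref{sec:center} and \ref{sec:affine}. We prove:

\begin{mainthm}\label{thm:main}
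Let $\varrho$ be Anosov with isometric center. Assume that
\begin{enumerate}
\item[(a)] the holonomy group $K$ is finite, or
\item[(b)] the space of odd neutral sections has dimension at most one.
\end{enumerate}
Then $\rho$ acts properly on $V$ if and only if it is affine Anosov. This happens if and only if zero is not in the closed convex hull of the normalized Margulis invariants.
\end{mainthm}

The theorem of Ghosh--Treib is the case of $\bR^{n+1,n}$, where the center is a line and both (a) and (b) hold. In Theorem \ref{thm:main} the dimension of the center is arbitrary, and no irreducibility or Zariski density is assumed.

We expect that (a) and (b) can be dropped, but we have not been able to prove this. What we prove in full generality is the following. Put
\[\delta(\gamma)=\inf_{v\in V}\big(|v|+|\rho(\gamma)v|\big),\]
so that the action is proper exactly when $\delta(\gamma)\to\infty$ as $|\gamma|\to\infty$.

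\begin{mainthm}\label{thm:gap}
Let $\varrho$ be Anosov with isometric center. If $\rho$ is affine Anosov, then $\delta(\gamma)\geq c|\gamma|-C$ for some $c,C>0$. If it is not, then for every $\epsilon>0$ there are infinitely many $\gamma$ with $\delta(\gamma)\leq|\gamma|^\epsilon$.
\end{mainthm}

Hypothesis (a) holds in the setting of \cite{Gh1}, and for adjoint representations of quasi-split groups. Hypothesis (b) gives the following converse to the principle, used by Danciger--Gu\'eritaud--Kassel \cite{DGK}, that uniform contraction implies properness.

\begin{maincor}\label{cor:rankone}
Let $G$ be a connected adjoint simple Lie group of real rank one, other than $\mathsf{PSL}(2,\mathbb C)$. Let $\Gamma<G$ be convex cocompact and Zariski dense, and let $u:\Gamma\to\mathfrak g$ be a cocycle. Write $\ell$ for translation length. The affine action $(\mathrm{Ad},u)$ on $\mathfrak g$ is proper if and only if, possibly after replacing $u$ by $-u$,
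\[\inf_{\ell(\gamma)>0}\ \frac1{\ell(\gamma)}\left.\frac{d}{dt}\right|_{t=0}\ell\big(e^{tu(\gamma)}\gamma\big)>0 .\]
\end{maincor}

The group $\mathsf{PSL}(2,\mathbb C)$ falls under (a), with complex length in place of $\ell$.

For (a), we replace the intermediate value theorem by the bisection theorem of Hobby--Rice \cite{HR}, iterated as in Stromquist--Woodall \cite{SW}. Case (b) is harder. The rotating part of the center has to be cancelled by turning, and each turn adds a definite amount to the Margulis invariant. We must therefore close up a very long polygon, to within a bounded error, using a bounded number of turns. We do this in Proposition \ref{prop:polygon}, and apply it to the periodic orbits of Bressaud--Quas \cite{BQ}.

\section*{Organization of the paper}
Section 1 collects facts on hyperbolic groups. Section 2 introduces the center and its holonomy group, and Section 3 the Margulis invariants. Section 4 defines affine Anosov representations and contains the bisection argument. Section 5, which does not involve $\Gamma$, closes up polygons. Theorems \ref{thm:main} and \ref{thm:gap} are proved in Section 6 and applied to semisimple groups in Section 7. The appendix contains three auxiliary lemmas.

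\section{Gromov boundary and geodesic flow}\label{sec:flow}

The material in this section is standard. Let $\Gamma$ be a non-elementary word hyperbolic group with a finite symmetric generating set. We write $|\gamma|$ for word length, $|\gamma|_\infty$ for stable length and $(\cdot|\cdot)$ for the Gromov product at the identity. We give $\bdry$ a visual metric. The pairs with $(x|y)\leq D$ form a relatively compact subset of the space $\bdry^{(2)}$ of distinct pairs.

The function $b(\gamma,x)=|\gamma|-2(\gamma^{-1}|x)$ satisfies
\begin{align*}
b(\gamma\gamma',x)&=b(\gamma,\gamma'x)+b(\gamma',x)+O(1),\\
(\gamma x|\gamma y)&=(x|y)+\tfrac12\big(b(\gamma,x)+b(\gamma,y)\big)+O(1).
\end{align*}
Call $(\gamma,x)$ \emph{$D$-straight} if $(\gamma^{-1}|x)\leq D$. For each $\gamma$ fix $x_\gamma,y_\gamma\in\bdry$ with $(\gamma^{-1}|y_\gamma)=|\gamma|+O(1)$ and $(x_\gamma|y_\gamma)=O(1)$. The two identities and hyperbolicity give the following.

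\begin{lemma}\label{lem:straight}
\begin{enumerate}
\item If $(x|y_\gamma)\leq D$, then $(\gamma,x)$ is $(D+O(1))$-straight and $(\gamma x|\gamma y_\gamma)\leq D+O(1)$. If $(\gamma,x)$ is $D$-straight, then $(x|y_\gamma)$ or $|\gamma|$ is at most $D+O(1)$.
\item The pair $(\gamma^{-1},\gamma y_\gamma)$ is $O(1)$-straight.
\item If $(\gamma_i,\gamma_{i-1}\cdots\gamma_1x)$ is $D$-straight for $1\leq i\leq n$, then $(\gamma_n\cdots\gamma_1,x)$ is $O_{n,D}(1)$-straight and $|\gamma_n\cdots\gamma_1|=\sum|\gamma_i|+O_{n,D}(1)$.
\end{enumerate}
\end{lemma}

We will also use that every $\gamma$ has a multiple $\eta=\gamma s$ of infinite order, with $|s|=O(1)$, such that $(\eta,\eta^+)$ is $O(1)$-straight and $|\eta|_\infty=|\eta|+O(1)$.

Let $\cflow=\bdry^{(2)}\times\bR$ be the Gromov flow space, with flow $\phi_t(x,y,s)=(x,y,s+t)$; see \cite{Min} and \cite[Section 2]{GT}. Our convention is that this flow line runs from $y$ to $x$. The group $\Gamma$ acts properly, cocompactly and isometrically, commuting with the flow. The maps $\phi_t$ are Lipschitz and the flow lines are uniform quasi-geodesics.

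Finally, fix $N_0$ so large that $N_0$-local geodesics are uniform quasi-geodesics. Let $\Sigma$ be the set of infinite words $\omega=s_0s_1\cdots$ in the generators whose subwords of length $N_0$ are geodesic, and let $\sigma$ be the shift. The endpoint map $\mathsf e:\Sigma\to\bdry$ is H\"older. The pairs $(s_0\cdots s_{n-1},\mathsf e(\sigma^n\omega))$ are $O(1)$-straight.

\section{Anosov representations with isometric center}\label{sec:center}

Let $V$ be a Euclidean space of dimension $d$ and write $\rho(\gamma)v=\varrho(\gamma)v+u(\gamma)$. Suppose that $\varrho$ is $P_k$-Anosov, $1\leq k<d/2$. It has equivariant H\"older limit maps $E_x\subset W_x$, of dimensions $k$ and $d-k$, with $V=E_x\oplus W_y$ for $x\neq y$ \cite{GW,BCLS}. Put $V^0_{x,y}=W_x\cap W_y$.

\begin{definition}
The representation $\varrho$ is \emph{Anosov with isometric center} if in addition the spaces $V^0_{x,y}$ carry Euclidean norms which are continuous in $(x,y)$ and invariant under $\varrho(\Gamma)$.
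\end{definition}

We assume this from now on. The following lemma corresponds to the affine Anosov section of \cite{GT}.

\begin{lemma}\label{lem:limit}
There is a $\rho$-equivariant H\"older family of affine subspaces $A_x\subset V$, $x\in\bdry$, with $A_x$ parallel to $W_x$.
\end{lemma}

\begin{proof}
View $\rho$ as a linear representation on $V\oplus\bR$ which preserves $V\times\{1\}$. By \cite{KP}, a representation of $\Gamma$ is $P_k$-Anosov if and only if the gap between the logarithms of the $k$-th and $(k+1)$-th eigenvalue moduli is at least $c|\gamma|_\infty-C$. The middle $d-2k$ eigenvalues of $\varrho(\gamma)$ have modulus one, so adding the eigenvalue $1$ does not change this gap. Hence the new representation is $P_k$-Anosov. Its limit maps are $E_x$ and some $\hat W_x\supset W_x$: this holds at attracting fixed points, which are dense. Since $\hat W_x$ is transverse to $E_y$, it is not contained in $V$. Take $A_x=\hat W_x\cap(V\times\{1\})$.
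\end{proof}

Put $\sC_x=W_x/E_x$ and $\sA_x=A_x/E_x$, an affine space over $\sC_x$. Let $o_x\in\sA_x$ be the class of the point of $A_x$ nearest to $0$. For $x\neq y$ the space $A_x\cap A_y$ projects bijectively onto both $\sA_x$ and $\sA_y$. This defines affine isomorphisms
\[\pi_{y,x}:\sA_x\to\sA_y,\qquad \pi_{x,y}=\pi_{y,x}^{-1},\qquad \gamma\,\pi_{y,x}=\pi_{\gamma y,\gamma x}\,\gamma ,\]
which are locally H\"older in $(x,y)$. We use the same symbols for linear parts.

\begin{definition}
A \emph{neutral section} is a continuous $\varrho$-equivariant map $\nu:\bdry^{(2)}\to V^*$ such that $\nu(x,y)$ vanishes on $E_x\oplus E_y$. We put $\nu^\vee(x,y)=-\nu(y,x)$ and call $\nu$ \emph{odd} if $\nu^\vee=\nu$. The spaces of neutral sections and of odd ones are denoted $\cN$ and $\cN^\odd$.
\end{definition}

Adding the quadratic forms attached to $(x,y)$ and to $(y,x)$, we may assume that the norm on $V^0_{x,y}=V^0_{y,x}$ does not depend on the order.

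\begin{lemma}
The norm and the linear form $\nu_x$ induced on $\sC_x$ by $V^0_{x,y}$ and $\nu(x,y)$ do not depend on $y$. Hence $\Gamma$ and the maps $\pi_{y,x}$ act by isometries, and
\begin{equation}\label{eq:flip}
\nu_x=-\nu^\vee_y\circ\pi_{y,x}.
\end{equation}
In particular $\nu_x$ is H\"older in $x$.
\end{lemma}

\begin{proof}
Let $y,y'\neq x$. Since $x$ is a conical point, there are $\gamma_n$ such that $\gamma_n(x,y)$ and $\gamma_n(x,y')$ converge to the same point of $\bdry^{(2)}$. The distortion between the two norms on $\sC_x$ equals the distortion between the corresponding norms on $\sC_{\gamma_nx}$, which tends to $1$. So the norms agree. Likewise the difference of the two forms has norm independent of $n$ and tending to $0$. The rest follows from the definitions.
\end{proof}

We now define a version of Brin's transitivity group \cite{Br}. A \emph{chain} is a composition of linear maps $\gamma:\sC_z\to\sC_{\gamma z}$ and $\pi_{z',z}$. It is even or odd according to the number of maps $\pi$ in it. Let $K_x\subset\mathsf O(\sC_x)$ be the closure of the group of even chains from $x$ to $x$. Let $\cH(y,x)$ be the closure of the set of odd chains $\sC_x\to\sC_y$; it is a coset of $K_x$. Every chain from $x$ to $y$ conjugates $K_x$ to $K_y$. We fix $x_0$ and call $K=K_{x_0}$ the \emph{holonomy group}.

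Write $\sC_x=F_x\oplus R_x$, where $F_x$ is the fixed space of $K_x$ and $R_x$ its orthogonal complement. All chains preserve this splitting. By \eqref{eq:flip}, even chains carry $\nu_x$ to $\nu_{x'}$. Conversely, transporting a $K_x$-invariant form along even chains gives a neutral section. It is continuous because near any $x$ it is obtained by applying $\pi_{x',y}\pi_{y,x}$. Thus $\nu\mapsto\nu_x$ identifies $\cN$ with $F_x^*$.

\begin{proposition}\label{prop:junction}
For every $\epsilon>0$ there are a finite set $S_\epsilon\subset\Gamma$ and a constant $D_\epsilon$ such that, for all $x,y\in\bdry$, the maps
\[\pi_{y,sx}\circ s,\qquad s\in S_\epsilon,\quad (sx|y)\leq D_\epsilon,\]
are $\epsilon$-dense in $\cH(y,x)$. If $K$ is finite, this also holds for $\epsilon=0$.
\end{proposition}

\begin{proof}
Let $\cL(a,b)$ be the closed set of isometries $l:\sC_b\to\sC_a$ for which some sequence $\gamma_n$ satisfies
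\[\gamma_nz\to a,\qquad \gamma_n|_{\sC_z}\to l\,\pi_{b,z},\]
locally uniformly in $z\neq b$. It is non-empty for $a\neq b$. Indeed, take $\gamma_n\to a$ with $\gamma_n^{-1}\to b$, fix $w\neq a$, and put $b_n=\gamma_n^{-1}w$. Then $b_n\to b$ and
\[\gamma_n|_{\sC_z}=\pi_{\gamma_nz,w}\circ\gamma_n|_{\sC_{b_n}}\circ\pi_{b_n,z},\]
and the middle factor subconverges.

Multiplying sequences gives
\[s\,\cL(a,b)\subset\cL(sa,b),\qquad \cL(a,z)\,\pi_{z,a'}\,\cL(a',b)\subset\cL(a,b)\quad(a'\neq z).\]
So $\cL(a,b)\pi_{b,a}$ is a non-empty closed subsemigroup of a compact group, and contains the identity. Thus $\pi_{a,b}\in\cL(a,b)$ for all $a\neq b$, and hence $\pi_{a,z}\pi_{z,a'}\cL(a',b)\subset\cL(a,b)$. Every even chain is a group element followed by an even number of maps $\pi$. Therefore $\cL(a,b)\supset K_a\pi_{a,b}=\cH(a,b)$.

Given $\chi\in\cH(y,x)$, choose distinct points $a\neq y$ and $b\neq x$. A sequence $\gamma_n$ for $l=\pi_{a,y}\chi\pi_{x,b}$ satisfies $\pi_{y,\gamma_nx}\gamma_n\to\chi$. This proves density for each $(x,y)$. The maps in question and the cosets $\cH(y,x)$ vary continuously, so compactness of $\bdry\times\bdry$ gives uniformity. If $K$ is finite, an $\epsilon$-dense subset of a coset is the whole coset once $\epsilon$ is small.
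\end{proof}

\section{Margulis invariants}

Define $T(\gamma,x)=o_x-\gamma^{-1}o_{\gamma x}\in\sC_x$, and let $T^R$ be its component in $R_x$. Then
\begin{equation}\label{eq:cocycle}
T(\gamma\gamma',x)=T(\gamma',x)+\gamma'^{-1}T(\gamma,\gamma'x),
\end{equation}
so $|T(\gamma,x)|\leq C|\gamma|$. The $F_x$-component is recorded by the additive cocycle
\[m(\gamma,x)\in\cN^*,\qquad m(\gamma,x)(\nu)=\nu_x(T(\gamma,x)).\]
The \emph{Margulis invariant} of an element of infinite order is $\alpha(\gamma)=m(\gamma,\gamma^+)$, that is,
\[\alpha(\gamma)(\nu)=\nu(\gamma^+,\gamma^-)(u(\gamma)).\]
The \emph{normalized} invariant is $\alpha(\gamma)/|\gamma|_\infty$. For any $\gamma$ we put
\[m(\gamma)=m(\gamma,x_\gamma),\qquad r(\gamma)=|T^R(\gamma,x_\gamma)|.\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $(\gamma,x)$ is $D$-straight, then $m(\gamma,x)=m(\gamma)+O_D(1)$ and $|T^R(\gamma,x)|=r(\gamma)+O_D(1)$. In particular $m(\gamma s)=m(\gamma)+O(1)$ for each generator $s$.
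\item $m(\gamma^{-1})(\nu)=m(\gamma)(\nu^\vee)+O(|\nu|)$ and $r(\gamma^{-1})=r(\gamma)+O(1)$.
\item The ratio of $1+\delta(\gamma)$ to $1+|m(\gamma)|+r(\gamma)$ is bounded above and below.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x|y)\leq D$, then $\pi_{y,x}o_x$ is at bounded distance from $o_y$. So if also $(\gamma x|\gamma y)\leq D$, equivariance gives
\begin{equation}\label{eq:transport}
T(\gamma,x)=\pi_{x,y}T(\gamma,y)+O_D(1).
\end{equation}
Take $y=y_\gamma$. By \eqref{eq:flip} and Lemma \ref{lem:straight}, for straight $(\gamma,x)$ the quantities $m(\gamma,x)(\nu)$ and $|T^R(\gamma,x)|$ are within bounded distance of $-\nu_y^\vee(T(\gamma,y))$ and $|T^R(\gamma,y)|$. These do not involve $x$, which proves (1). Part (2) follows, because $T(\gamma^{-1},\gamma y)=-\gamma T(\gamma,y)$ and $(\gamma^{-1},\gamma y)$ is straight.

For (3) let $x=x_\gamma$, so that $(x,y)$ and $(\gamma x,\gamma y)$ lie in a fixed compact set. The affine projections $V\to A_x\cap A_y\cong\sA_x$ along $E_x\oplus E_y$ are equivariant, and uniformly bounded on this set. Projecting $v$ and $\rho(\gamma)v$ gives $|T(\gamma,x)|\leq C(1+|v|+|\rho(\gamma)v|)$. Conversely, the point $v\in A_x\cap A_y$ above $o_x$ satisfies $|v|\leq C$ and $|\rho(\gamma)v|\leq C(1+|T(\gamma,x)|)$.
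\end{proof}

The next proposition is a form of the additivity of Margulis invariants \cite{Mar,Sm2}, with control of the rotation. For each $\gamma$ fix $\chi_\gamma\in\cH(x_0,y_\gamma)$ and put $t(\gamma)=\chi_\gamma T^R(\gamma,y_\gamma)\in R_{x_0}$. Then $|t(\gamma)|=r(\gamma)+O(1)$.

\begin{proposition}[Concatenation]\label{prop:concat}
Given $n$ and $\epsilon>0$, there is $C$ such that for all $\gamma_1,\dots,\gamma_n\in\Gamma$ and $\kappa_1,\dots,\kappa_n\in K$ some $\gamma\in\Gamma$ satisfies
\begin{gather*}
|\gamma|\geq\sum|\gamma_i|-C,\qquad \Big|m(\gamma)-\sum m(\gamma_i)\Big|\leq C,\\
r(\gamma)\leq\Big|\sum\kappa_it(\gamma_i)\Big|+\epsilon\sum r(\gamma_i)+C.
\end{gather*}
If $K$ is finite, one may take $\epsilon=0$.
\end{proposition}

\begin{proof}
Define $\eta_0=1$, $\eta_i=\gamma_is_i\eta_{i-1}$ and $x_i=\eta_ix_0$. Here $s_i\in S_\epsilon$ is chosen by Proposition \ref{prop:junction} so that $(s_ix_{i-1}|y_{\gamma_i})\leq D_\epsilon$ and $\pi_{y_{\gamma_i},s_ix_{i-1}}s_i$ is $\epsilon$-close to $\chi_{\gamma_i}^{-1}\kappa_i^{-1}\eta_{i-1}^{-1}$. Put $\gamma=\eta_n$. By Lemma \ref{lem:straight}, the pair $(\gamma,x_0)$ is straight and the lengths add up to a bounded error. The estimate on $m$ follows from Lemma \ref{lem:basic}(1). By \eqref{eq:cocycle} and \eqref{eq:transport},
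\[T^R(\gamma,x_0)=\sum_i\eta_{i-1}^{-1}\big(\pi_{y_{\gamma_i},s_ix_{i-1}}s_i\big)^{-1}T^R(\gamma_i,y_{\gamma_i})+O(1).\]
The $i$-th term is within $\epsilon|t(\gamma_i)|$ of $\kappa_it(\gamma_i)$.
\end{proof}

\begin{corollary}\label{cor:fold}
\begin{enumerate}
\item \emph{(Doubling.)} If $m$ is bounded on $\cN^\odd$ along some sequence tending to infinity in $\Gamma$, then $m$ is bounded along another such sequence. If $r$ is bounded along the first, it is bounded along the second.
\item \emph{(Folding.)} There is $n\geq2$ with the following property. For every $\epsilon>0$ there is $C$ such that to each $\gamma$ corresponds $\gamma'$ with
\[|\gamma'|\geq n|\gamma|-C,\quad |m(\gamma')-n\,m(\gamma)|\leq C,\quad r(\gamma')\leq\epsilon\, r(\gamma)+C.\]
If $K$ is finite, one may take $\epsilon=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), concatenate $\gamma$ and $\gamma^{-1}$. By Lemma \ref{lem:basic}(2), the result has $m$-value $m(\gamma)(\nu+\nu^\vee)+O(1)$ on $\nu$, and $\nu+\nu^\vee$ is odd.

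For (2), we use a theorem of Seymour--Zaslavsky \cite{SZ}. On a path connected space with a probability measure of full support, the integral of a continuous integrable map to $\bR^j$ equals its average over some finite set. Apply this to the inclusion of the identity component of $K$ in $\mathrm{End}(R_{x_0})$, and multiply the finite set by coset representatives. Since $K$ fixes no nonzero vector of $R_{x_0}$, we get $\kappa_1,\dots,\kappa_n\in K$ with $\sum\kappa_i=0$ on $R_{x_0}$. Repeating the list, we may assume $n\geq2$. Now concatenate $n$ copies of $\gamma$.
\end{proof}

\section{Affine Anosov representations}\label{sec:affine}

A section of the flat affine bundle of $\rho$ over the flow space is a $\rho$-equivariant map $\tau:\cflow\to V$. We write $\nabla_\phi\tau$ for its derivative along the flow.

\begin{definition}\label{def:affine}
The representation $\rho$ is \emph{affine Anosov} if $\varrho$ is Anosov with isometric center, and there are a neutral section $\nu$ and a H\"older section $\tau$, continuously differentiable along flow lines, such that
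\[\nu(x,y)\big(\nabla_\phi\tau(x,y,s)\big)>0\qquad\text{for all }(x,y,s)\in\cflow .\]
\end{definition}

For $\SO^0(n+1,n)\ltimes\bR^{2n+1}$ and $k=n$, the space $\cN$ is spanned by the form dual to the neutral section of \cite{GT}. As the quotient flow space is connected, we recover the definition given there.

\begin{proposition}\label{prop:equiv}
The following are equivalent, and imply $\delta(\gamma)\geq c|\gamma|-C$.
\begin{enumerate}
\item $\rho$ is affine Anosov.
\item There are $\nu\in\cN$ and $c,C>0$ with $m(\gamma)(\nu)\geq c|\gamma|-C$ for all $\gamma$.
\item There are $\nu\in\cN$ and $c>0$ with $\alpha(\gamma)(\nu)\geq c|\gamma|_\infty$ for all $\gamma$ of infinite order. Equivalently, zero is not in the closed convex hull of the normalized Margulis invariants.
\end{enumerate}
In (2) and (3), $\nu$ can be taken odd.
\end{proposition}

\begin{proof}
Let $\mathcal D\subset\cflow$ be a large compact set whose translates cover $\cflow$, and let $\tau$ be a continuous section. Suppose that $p=(x,y,s)\in\mathcal D$ and $\phi_tp\in\gamma\mathcal D$ with $t\geq0$. Then $1+t$ is comparable to $1+|\gamma|$, and $(\gamma,\gamma^{-1}x)$ is straight. The points $\tau(p)$ and $\rho(\gamma)^{-1}\tau(\phi_tp)$ are bounded. Projecting to $\sA_x$ as in Lemma \ref{lem:basic}(3), we get
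\begin{equation}\label{eq:integral}
\nu(x,y)\big(\tau(\phi_tp)-\tau(p)\big)=m(\gamma)(\nu)+O(1).
\end{equation}
Every long $\gamma$ arises in this way, from the flow line $(\gamma x_\gamma,\gamma y_\gamma)$. So (1) implies (2) by compactness and integration.

Assume (2). Take a compactly supported Lipschitz function $\psi\geq0$, positive on $\mathcal D$. Let $\tau(p)$ be the barycenter of the points $\rho(\gamma)0$ with weights $\psi(\gamma^{-1}p)$. The average $\tau_t(p)=\frac1t\int_0^t\tau(\phi_sp)\,ds$ is a H\"older section, and $\nabla_\phi\tau_t(p)=(\tau(\phi_tp)-\tau(p))/t$. By \eqref{eq:integral} it satisfies Definition \ref{def:affine} for large $t$.

Applying (2) to the powers of $\gamma$ gives (3). Applying (3) to the elements $\gamma s$ of Section \ref{sec:flow} gives (2). By Lemma \ref{lem:basic}(2), if $\nu$ satisfies (2) then so do $\nu^\vee$ and $\nu+\nu^\vee$. The bound on $\delta$ follows from Lemma \ref{lem:basic}(3).
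\end{proof}

Define a H\"older map $f:\Sigma\to(\cN^\odd)^*$ by restricting $m(s_0,\mathsf e(\sigma\omega))$ to $\cN^\odd$. Its Birkhoff sums satisfy
\begin{equation}\label{eq:birkhoff}
S_nf(\omega)=m(s_0\cdots s_{n-1})|_{\cN^\odd}+O(1).
\end{equation}

\begin{proposition}\label{prop:bisect}
If $\rho$ is not affine Anosov, then $\int f\,d\mu=0$ for some $\sigma$-invariant probability measure $\mu$. Moreover, $m$ is bounded along a sequence tending to infinity in $\Gamma$.
\end{proposition}

\begin{proof}
The integrals of $f$ against invariant probability measures form a compact convex set. If it misses zero, some odd $\nu$ is positive on it, and then $S_nf(\nu)\geq cn-C$ uniformly. Every $\gamma$ is within bounded distance of a geodesic ray from the identity, so Proposition \ref{prop:equiv}(2) holds. This proves the first claim.

Let $j=\dim\cN^\odd$. Extreme points of the convex set come from ergodic measures. So zero is a convex combination of the integrals of $f$ against at most $j+1$ ergodic measures. Fix $\epsilon>0$. Take a long generic orbit segment for each of these measures, with lengths in the right proportions. Lay the segments end to end, giving each letter unit length. The values of $f$ define a step function $\varphi$ on an interval $[0,L]$ with $|\int\varphi|\leq\epsilon L$, and we may assume $\epsilon L\geq1$.

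The Hobby--Rice theorem \cite{HR} states that any $j+1$ integrable functions on an interval are orthogonal to some $\pm1$-valued function with at most $j+1$ sign changes. Let $I$ be a union of at most $j+1$ intervals, each inside one orbit segment. Apply the theorem to $1_I$ and the coordinates of $1_I\varphi$. It cuts $I$ into at most $2j+2$ intervals, forming two families of equal length and equal integral. One family has at most $j+1$ members, so the process can be repeated.

Start from $[0,L]$ and bisect $\lfloor\log_2\epsilon L\rfloor$ times. We obtain at most $j+1$ intervals of total length at least $1/\epsilon$, on which $\varphi$ has total integral of norm at most $2$. Round their endpoints to integers and concatenate the corresponding subwords. By \eqref{eq:birkhoff} the result has length at least $c/\epsilon-C$, and its $m$-value on $\cN^\odd$ is bounded independently of $\epsilon$. Conclude by doubling.
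\end{proof}

\section{Closing up polygons}

In this section $R$ is a Euclidean space of dimension $d$, and $K\subset\mathsf O(R)$ is any compact group without nonzero fixed vectors. The point of the following statement is that $l$ does not depend on $N$.

\begin{proposition}\label{prop:polygon}
For each $N\in\mathbb N$, let $g_N\in K\ltimes R$ satisfy $|g_N(0)|\leq e^{o(N)}$, and for each $\epsilon>0$ let $\cJ_N(\epsilon)$ be an $\epsilon$-dense subset of $K$. Then there are $l$ and $\epsilon_1,\dots,\epsilon_l>0$ such that, for infinitely many $N$,
\[\big|g_N^{n_1}J_1\,g_N^{n_2}J_2\cdots g_N^{n_l}J_l\,(0)\big|\leq1\]
for some $J_i\in\cJ_N(\epsilon_i)$ and some integers $N\leq n_i\leq e^{o(N)}$.
\end{proposition}

We call the $J_i$ \emph{junctions}. By choosing them one after another, we can bring any partial product $J_1\cdots J_i$ within a prescribed constant distance of a prescribed element of $K$.

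We drop the index $N$ and take all limits, and all estimates $o(\cdot)$ and $O(\cdot)$, along a non-principal ultrafilter. Given a sequence $Z\to\infty$, a quantity is \emph{polynomial} if it is at most $Z^{O(1)}$, and \emph{negligible} if it is $O(Z^{-A})$ for every $A$. For a real number, $\|\cdot\|$ is the distance to $\bZ$.

\begin{proof}
\emph{Step 1: the scale.}
Write $g(v)=hv+t$, and let $e^{2\pi i\theta_j}$, $|\theta_j|\leq\frac12$, be the eigenvalues of $h$. Put $P=\max(N,|t|)$. For $0<\lambda<1$, define $Z$ by $\log Z=(\log P)^{1-\lambda}N^\lambda$. Then $P=Z^{o(1)}$ and $Z=e^{o(N)}$. For each $j$, at most one value of $\lambda$ makes $\log|\theta_j|/\log Z$ converge to a finite nonzero limit. Fix $\lambda$ avoiding these values. Each $\theta_j$ is then negligible or of size $Z^{-o(1)}$.

By Lemma \ref{lem:speed}, after replacing $Z$ by a fixed power of itself, there is a polynomial integer $q\geq1$ such that each $\|q\theta_j\|$ is negligible or equal to $Z^{-1+o(1)}$. Write $h^q=e^\Omega$ with $\Omega$ skew-symmetric and $\|\Omega\|\leq Z^{-1+o(1)}$. All the exponents $n$ used below will be polynomial multiples of $q$, at least $Z$, with $\|h^n-1\|\leq Z^{-c}$ for a fixed $c>0$.

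Write $t=a+(1-h)p$, where $a$ lies in the sum of the eigenspaces with negligible $\theta_j$, and $p$ is orthogonal to that sum. Then $|a|,|p|\leq Z^{o(1)}$. Up to a negligible error, $g^n(0)=na+(1-h^n)p$, and the second term tends to zero. It therefore suffices to make
\[\Xi=\sum_i n_i\,h^{n_1}J_1\cdots h^{n_{i-1}}J_{i-1}\,a\]
tend to zero.

\smallskip
\emph{Step 2: normalization.}
The operator $B=\int_K(\kappa a)(\kappa a)^T d\kappa$ commutes with $K$, and $\|B^{1/2}\|\leq|a|$. Replace $a$ by $B^{-1/2}a$, which lies in $U=\operatorname{im}B$. It now suffices to achieve $\Xi=O(Z^{-1})$. The vector $\Omega a$ is still negligible. There are finitely many possibilities for $U$ up to equivariant isometry, so we regard $U$ as a fixed module.

For a unit vector $\xi\in U$, the function $\kappa\mapsto\langle\xi,\kappa a\rangle$ has mean $0$ and variance $1$, and is bounded by $\sqrt d$. Its maximum is thus at least $1/\sqrt d$. Let $\epsilon_0=1/(4d)$, and let $\kappa_1=1,\kappa_2,\dots,\kappa_{l_0}$ be $\epsilon_0$-dense in $K$. If each $M_j\in K$ is $\epsilon_0$-close to $\kappa_j$, the convex hull of the vectors $M_ja$ contains the ball of radius $1/(2\sqrt d)$ in $U$. Hence there is a constant $C_0$ such that
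\begin{equation}\label{eq:positive}
\text{each } w\in U \text{ with } |w|\leq\sqrt d \text{ equals }\sum_j\alpha_jM_ja\text{ with }1\leq\alpha_j\leq C_0.
\end{equation}

Split $U$ into irreducible $K$-modules $Y$. Each is preserved by $\Omega$. Call $Y$ \emph{flat} if $\|\Omega|_Y\|$ is negligible, and \emph{curved} if $\|\Omega|_Y\|=Z^{-1+o(1)}$. Let $U'$ and $U''$ be the sums of the flat and of the curved summands, and write $a=a'+a''$. On $U'$ the factors $h^{n_i}$ in $\Xi$ have a negligible effect.

\smallskip
\emph{Step 3: blocks.}
Choose junctions $I_1,\dots,I_{l_0-1}$ such that $M_j=I_1\cdots I_{j-1}$ is $\epsilon_0$-close to $\kappa_j$. By \eqref{eq:positive}, write $a''=\sum\alpha_jM_ja$. Put $q_1=q\lceil Z^2\rceil$. Dirichlet's theorem gives a polynomial integer $t_1\geq1$ such that all $\|t_1\alpha_j\|$ and $\|t_1q_1\alpha_j\theta_i\|$ are at most $Z^{-3}/(2q_1)$. Put $\ell=t_1q_1$, and let $p_j$ be $q_1$ times the integer nearest to $t_1\alpha_j$. Then
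\[|p_j-\ell\alpha_j|\leq Z^{-3},\qquad \|h^{p_j}-1\|=O(Z^{-3}),\qquad qZ^2\leq\ell\leq Z^A\]
for some constant $A$. A \emph{block} of size $x\in\mathbb N$ is the word
\[g^{xp_1}I_1\,g^{xp_2}\cdots I_{l_0-1}\,g^{xp_{l_0}}.\]
If $x=O(Z)$, its sum $\Xi$ is $O(Z^{-2})$ in $U'$, and is $x\ell\,(a''+O(Z^{-2}))$ in $U''$. If $U''=0$, a single block finishes the proof. So assume $U''\neq0$.

\smallskip
\emph{Step 4: cells.}
A \emph{cell} consists of $l_0$ blocks separated by junctions. These are chosen once and for all, so that the product $M'_j$ of all junctions of the cell which precede the $j$-th block is $\epsilon_0$-close to $\kappa_j$. Given $w\in U''$ with $|w|\leq1$, projecting \eqref{eq:positive} to $U''$ gives $w=\sum\alpha'_jM'_ja''$. With block sizes $\lfloor Z\alpha_j'\rfloor$, the cell contributes $L(w+O(Z^{-1}))$ in $U''$, where $L=\ell Z$. We \emph{steer} a cell by adding $qz$ to its first exponent, where $z\in\bZ$ and $|z|=O(Z^{1-\eta})$. The constant $\eta>0$ will be fixed in Step 7.

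Our word will be a bounded number of steered cells, each followed by a junction. Let $G_i$ be the product of all junctions before the $i$-th cell, and put $\Omega_i=G_i\Omega G_i^{-1}$. Then the components of $\Xi$ are
\begin{align}
\Xi'&=q\sum_iz_iG_ia'+O(Z^{-2}),\label{eq:flat}\\
\Xi''&=L\sum_ie^{z_1\Omega_1}\cdots e^{z_i\Omega_i}w_i+O(L/Z).\label{eq:curved}
\end{align}
Here the vectors $w_i$ in the unit ball of $U''$ can be prescribed freely through the block sizes. The error in \eqref{eq:curved} comes from rounding these sizes, from replacing each $h^{xp_j}$ by $1$, from the terms $qz_ia$, and from $\Omega a$. The exact expression for $\Xi''$ is smooth in real $z_i$. The same error bound holds for its derivatives of each order with respect to the variables $z_i/Z^{1-\eta}$.

\smallskip
\emph{Step 5: steering without moving the flat part.}
Fix an integer $l_1>4d(A+4)$, and arrange the cells in \emph{groups} of $l_1$ consecutive cells. Consider the vectors $\sum v_iG_ia'$, where $i$ runs over one group and $0\leq v_i\leq Z^{1/4}$. By the pigeonhole principle, two of them are within $Z^{-A-3}$ of each other. Taking the difference and multiplying by an integer, we get integers $v_i$ with
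\[\tfrac12Z^{1/4}\leq\max|v_i|\leq Z^{1/4},\qquad \Big|\sum v_iG_ia'\Big|\leq Z^{-A-2}.\]

Let $Q:\bR^D\to U''$ be the polynomial given by Lemma \ref{lem:lattice} for the exponent $b=2A+6$, and let $e$ be its degree. To each group we will attach a vector $\varsigma\in\{0,\dots,e\}^D$, independent of $N$. We steer its cells by
\[z_i=v_i\langle\varsigma,\zeta\rangle,\qquad \zeta\in\bZ^D,\quad |\zeta|_\infty\leq Z^{3/4-\eta},\]
with the same $\zeta$ for all groups. Since $q\leq Z^A$, \eqref{eq:flat} gives $\Xi'=O(Z^{-1})$ for every such $\zeta$.

Put $\beta=Z^{-3/4+\eta}$ and $y=\beta\zeta\in[-1,1]^D$. On a curved summand $Y$ we have
\[e^{z_1\Omega_1}\cdots e^{z_i\Omega_i}=\Phi_i(\lambda_Yy),\qquad
\Phi_i(s)=\prod_{j\leq i}\exp\big(c_j\langle\varsigma_j,s\rangle\bar\Omega_j\big).\]
Here $c_j=v_j/Z^{1/4}$, $\bar\Omega_j=\Omega_j|_Y/\|\Omega|_Y\|$, $\varsigma_j$ is the vector of the group containing cell $j$, and
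\[\lambda_Y=Z^{1-\eta}\|\Omega|_Y\|=Z^{-\eta+o(1)}.\]
The maps $\Phi_i$ do not depend on $\eta$, and converge smoothly along the ultrafilter.

\smallskip
\emph{Step 6: choice of the groups.}
We claim that finitely many groups can be chosen so that, for each curved $Y$, the $e$-jets at $0$ of the limit maps $s\mapsto\Phi_i(s)w$, $w\in Y$, span all $e$-jets of maps $\bR^D\to Y$. In this step all objects are replaced by their limits.

Begin with an arbitrary group. It suffices to show that if the span is proper for some $Y$, then appending one group enlarges it. Let $\Phi$ be the product attached to the last cell, and let $\mathcal S$ be the present span multiplied by $\Phi^{-1}$. It contains the constants and is proper. So for some $1\leq n\leq e$, the subspace
\[Y_n=\{w\in Y:\ \psi w\in\mathcal S\text{ for all homogeneous polynomials }\psi\text{ of degree }n\}\]
is proper. Let $\bar\Omega$ be the limit of $\Omega|_Y/\|\Omega|_Y\|$. Since $Y$ is irreducible and $\bar\Omega\neq0$, some $\kappa\in K$ satisfies $\kappa(\operatorname{im}\bar\Omega)\not\subset Y_n$. This is an open condition on $\kappa$. Append a group all of whose $G_i$ satisfy it.

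Let $i$ be the first cell of the new group with $c_i\neq0$. It does not depend on $\varsigma$, and $\Phi^{-1}\Phi_i=\exp(c_i\langle\varsigma,s\rangle\bar\Omega_i)$. Suppose that no $\varsigma\in\{0,\dots,e\}^D$ enlarges the span. The jet of $\Phi^{-1}\Phi_iw$ is a polynomial of degree at most $e$ in $\varsigma$, so it lies in $\mathcal S$ for all real $\varsigma$. So does its homogeneous part, a nonzero multiple of $\langle\varsigma,s\rangle^n\bar\Omega_i^nw$. Powers of linear forms span the homogeneous polynomials, and $\operatorname{im}\bar\Omega_i^n=\operatorname{im}\bar\Omega_i$ by skew-symmetry. Thus $\operatorname{im}\bar\Omega_i\subset Y_n$, a contradiction. This proves the claim.

\smallskip
\emph{Step 7: conclusion.}
Fix $\eta=1/(4e+4)$. By Step 6, for each curved $Y$ we can choose the $Y$-components of the $w_i$ so that the $e$-jet of $\sum\Phi_i(s)w_i$ equals $Z^{-1/2}Q_Y(s/\lambda_Y)$, where $Q_Y$ is the $Y$-component of $Q$. These components can be taken of size $O(Z^{-1/2}\lambda_Y^{-e})=o(1)$, which is allowed. After the substitution $s=\lambda_Yy$, the Taylor remainder is $O(Z^{-1/2}\lambda_Y)$, with all its derivatives in $y$. By \eqref{eq:curved},
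\[Z^{1/2}L^{-1}\,\Xi''(y)\longrightarrow Q(y)\quad\text{in }C^\infty([-1,1]^D).\]
Lemma \ref{lem:lattice} gives $y\in\beta\bZ^D\cap[-1,1]^D$ with $\Xi''(y)=O(L\beta^b)$. Since $L\leq Z^{A+1}$ and $\beta\leq Z^{-1/2}$, this is $O(Z^{-2})$. With Step 5 we get $\Xi=O(Z^{-1})$. The exponents used have the properties announced in Step 1, so they lie between $N$ and $e^{o(N)}$.
\end{proof}

\section{Proper actions and affine Anosov representations}

By Proposition \ref{prop:equiv}, an affine Anosov representation has linearly growing displacement and acts properly. The same proposition gives the last sentence of Theorem \ref{thm:main}. For the rest of this section we assume that $\rho$ is \emph{not} affine Anosov. By Proposition \ref{prop:bisect}, there are arbitrarily long elements $\gamma$ with $m(\gamma)=O(1)$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take such a $\gamma$, of large length $L$, so that $r(\gamma)\leq CL$. Fix $0<\epsilon'<1/2$ and fold $j=\lceil\log L/\log(1/\epsilon')\rceil$ times with parameter $\epsilon'$. The result has length at least $L$. It has $r=O_{\epsilon'}(1)$ and $|m|=O_{\epsilon'}(n^j)$. By Lemma \ref{lem:basic}(3), its displacement is $O_{\epsilon'}(L^{\log n/\log(1/\epsilon')})$. As $n$ does not depend on $\epsilon'$, the exponent can be made arbitrarily small.
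\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under (a)]
Folding once with $\epsilon=0$ gives arbitrarily long elements on which both $m$ and $r$ are bounded. By Lemma \ref{lem:basic}(3), the action is not proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under (b)]
Let $\nu$ span $\cN^\odd$, allowing $\nu=0$, and write $m_\nu(\gamma)=m(\gamma)(\nu)$. By doubling and Lemma \ref{lem:basic}(3), it suffices to find arbitrarily long elements on which $m_\nu$ and $r$ are bounded.

\smallskip
\emph{Case 1: $m_\nu$ is unbounded above and below.}
By Lemma \ref{lem:basic}(1), every real number is within bounded distance of a value of $m_\nu$. So, for a large constant $C_0$, any element can be brought to $|m_\nu|\leq C_0$ by concatenating it, with $\epsilon=1$, with one further element. The latter can be taken from a finite set depending only on a bound for the initial $|m_\nu|$.

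Given $\gamma$ with $|m_\nu(\gamma)|\leq C_0$, fold it with $\epsilon=1/4$ and then correct it in this way. We obtain $\gamma''$ with
\[|m_\nu(\gamma'')|\leq C_0,\qquad|\gamma''|\geq2|\gamma|-C,\qquad r(\gamma'')\leq\tfrac12r(\gamma)+C.\]
Iterating from a long $\gamma$ gives the required elements.

\smallskip
\emph{Case 2: $m_\nu$ is bounded below}, after changing the sign of $\nu$ if necessary.
Regard $f$ as real valued by evaluating it on $\nu$. By \eqref{eq:birkhoff} its Birkhoff sums are bounded below. We use the usual subaction of ergodic optimization (see \cite{CLT}),
\[\psi(\omega)=\inf\{S_nf(\omega'):n\geq0,\ \sigma^n\omega'=\omega\}.\]
It is bounded. It is H\"older, because two words with the same first $N_0$ letters admit the same prefixes. The function $\tilde f=f+\psi-\psi\circ\sigma$ is non-negative. So it vanishes on the support $X$ of the measure $\mu$ of Proposition \ref{prop:bisect}.

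For large $N$, Lemma \ref{lem:BQ} gives a periodic word $\omega\in\Sigma$ of period $P=e^{o(N)}$, all of whose subwords of length $N$ occur in $X$. Along its orbit $\tilde f=O(e^{-cN})$. The element $g=s_0\cdots s_{P-1}$ has $g^+=\mathsf e(\omega)$, so
\begin{equation}\label{eq:cheap}
|g|\leq e^{o(N)},\qquad \alpha(g)(\nu)=S_P\tilde f(\omega)=O(Pe^{-cN}).
\end{equation}
The bi-infinite periodic word is a uniform quasi-geodesic through the identity. Put $y=g^-$. Then $(g^+|y)=O(1)$ and $(g^{\pm n}|g^\pm)=|g^n|+O(1)$ for $n\geq1$, uniformly in $N$ and $n$.

Let $\bar g$ be the isometry induced by $g$ on $\sA_y$. Take $o_y$ as origin and consider the factor $R_y$, identified with $R_{x_0}$ by a chain. By \eqref{eq:cheap}, $\bar g$ moves the origin by at most $e^{o(N)}$. By Proposition \ref{prop:junction}, the linear maps
\[J_s=\pi_{y,sg^+}\,s\,\pi_{g^+,y},\qquad s\in S_\epsilon,\quad(sg^+|y)\leq D_\epsilon,\]
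are $\epsilon$-dense in $K_y$. Apply Proposition \ref{prop:polygon}. For infinitely many $N$, we obtain exponents $N\leq n_i\leq e^{o(N)}$ and elements $s_1,\dots,s_l$ of a fixed finite set, with $(s_ig^+|y)=O(1)$, such that $\bar g^{n_1}J_{s_1}\cdots\bar g^{n_l}J_{s_l}$ moves the origin of $R_y$ by at most $1$. Put
\[\gamma=g^{n_1}s_1\cdots g^{n_l}s_l,\qquad z_l=g^+,\qquad z_{i-1}=g^{n_i}s_iz_i .\]

By downward induction, $z_i$ is within $O(e^{-c'N})$ of $g^+$ for some $c'>0$. Indeed, if this holds for $z_i$, then $(s_iz_i|y)=O(1)$. So $(g^{n_i},s_iz_i)$ is straight, and $(z_{i-1}|g^+)\geq|g^{n_i}|-O(1)$. By Lemma \ref{lem:straight}, the pair $(\gamma,g^+)$ is straight and $|\gamma|\to\infty$. By Lemma \ref{lem:basic}(1) and \eqref{eq:cheap},
\[m_\nu(\gamma)=\sum n_i\,\alpha(g)(\nu)+O(1)=O(1).\]

Finally, equivariance gives an identity between affine isometries of $\sA_y$:
\[\pi_{y,z_0}\,\gamma\,\pi_{g^+,y}=\bar g^{n_1}\tilde J_1\cdots\bar g^{n_l}\tilde J_l,\qquad
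\tilde J_i=\pi_{y,s_iz_i}\,s_i\,\pi_{z_i,y}.\]
Each $\tilde J_i$ moves $o_y$ by $O(1)$. By H\"older continuity, its linear part is within $O(e^{-c''N})$ of $J_{s_i}$ for some $c''>0$. Each $\bar g^{n_i}$ moves $o_y$ by at most $e^{o(N)}$. Replacing $\tilde J_i$ by $J_{s_i}$ therefore changes the image of the origin by $O(1)$. Hence $T^R(\gamma,g^+)=O(1)$, and so $r(\gamma)=O(1)$.
\end{proof}

The remaining case, which we leave open, is that of infinite $K$ and $\dim\cN^\odd\geq2$. The missing ingredient there is a substitute for \eqref{eq:cheap}: a subaction controls only one supporting functional at a time.

\section{Semisimple linear parts}

Let $G$ be a semisimple Lie group acting on $V$. Let $X$ be a hyperbolic element of its Lie algebra, defining opposite parabolic subgroups $P^\pm$ with common Levi factor $L$. Write $V=V^+\oplus V^0\oplus V^-$ according to the sign of the eigenvalues of $X$, and assume $V^0\neq0$. Suppose that $\varrho:\Gamma\to G$ is Anosov with respect to $P^\pm$, and Anosov in $\mathsf{GL}(V)$ with limit maps given by the corresponding translates of $V^+$ and $V^+\oplus V^0$.

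\begin{lemma}
If $L$ acts on $V^0$ through a compact group $\bar L$, then $\varrho$ has isometric center and $K$ is conjugate into $\bar L$.
\end{lemma}

\begin{proof}
A pair $(x,y)$ determines a coset $gL$ with $V^0_{x,y}=gV^0$, so an $\bar L$-invariant norm gives the Euclidean structure. The resulting identifications $V^0\to\sC_x$ form one $\bar L$-orbit. It does not depend on $y$, because the unipotent radical of $P^+$ acts trivially on $(V^+\oplus V^0)/V^+$. Likewise the identifications $V^0\to\sC_y$ do not depend on $x$. Even chains preserve these orbits.
\end{proof}

\begin{corollary}
In each of the following cases, an affine deformation of $\varrho$ acts properly if and only if zero is not in the closed convex hull of its normalized Margulis invariants.
\begin{enumerate}
\item $G$ is split, $V$ is an irreducible non-swinging representation having zero as a weight, and $\varrho$ is Anosov with respect to the stabilizers of $V^\pm$, as in \cite{Gh1}.
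\item $G$ is connected, adjoint and quasi-split (for instance split or complex), $V=\mathfrak g$, and $\varrho$ is Anosov with respect to a minimal parabolic subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), it is shown in \cite{Gh1} that $\varrho$ is Anosov in $\mathsf{SL}(V)$ as above and that $L$ acts trivially on $V^0$. In case (2), the eigenvalue gap on $\mathfrak g$ is given by the simple roots. The space $V^0$ is the Lie algebra of $L$, which is abelian, so $\bar L$ is finite. In both cases Theorem \ref{thm:main}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rankone}]
Here $L=MA$ and $V^0=\mathfrak m\oplus\mathfrak a$, so the center is isometric. The spaces $\sC_x$ and the maps $\pi_{y,x}$ are defined, and algebraic, on all of $G/P^+$.

Let $\nu\in\cN$. For each $y$ in the limit set, formula \eqref{eq:flip} extends $x\mapsto\nu_x$ to a regular section on the complement of $y$. The limit set is Zariski dense, so these extensions agree. They define a global section which is invariant under $\Gamma$, and hence under $G$. Thus $\cN$ is the space of $M$-invariant forms on $\mathfrak m\oplus\mathfrak a$. The odd sections are those on which the nontrivial element $w_0$ of the Weyl group acts by $-1$.

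An invariant form vanishes on $[\mathfrak m,\mathfrak m]$. The center of $\mathfrak m$ is nonzero only for $\mathfrak{so}(3,1)$, which we excluded, and for $\mathfrak{su}(n,1)$ with $n\geq2$. In the latter case $w_0$ has a representative commuting with $M$. Therefore $\cN^\odd=\mathfrak a^*$, and Theorem \ref{thm:main}(b) applies.

It remains to identify the invariant, as Goldman--Margulis \cite{GM} did for $\SO(2,1)$. Conjugate $\gamma$ into $MA$. The components of $u(\gamma)$ in the root spaces are tangent to the conjugacy class of $\gamma$, and the component in $\mathfrak m$ does not change $\ell$. So, for a suitable generator $\nu$ of $\cN^\odd$, the derivative in the statement equals $\alpha(\gamma)(\nu)$. As $\ell(\gamma)$ is comparable to $|\gamma|_\infty$, Proposition \ref{prop:equiv}(3) concludes the proof.
\end{proof}

\section{Appendix}

\subsection{Short periodic words}
The following is due to Bressaud--Quas \cite{BQ}. We include the short proof.

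\begin{lemma}\label{lem:BQ}
Let $X$ be a non-empty subshift on a finite alphabet. For each $N$ there is a periodic word of period $e^{o(N)}$ all of whose subwords of length $N$ occur in $X$.
\end{lemma}

\begin{proof}
Let $p(n)$ count the words of length $n$ in $X$, and let $h$ be the entropy. Then $e^{hn}\leq p(n)\leq e^{hn+o(n)}$. Form the directed graph whose vertices are the words of length $N$, with an edge $w\to w'$ if $ww'$ occurs in $X$. Suppose that it has no cycle of length at most $j$. Then a path with $j$ vertices has no repetitions, and is determined by its set of vertices. So
\[e^{hjN}\leq p(jN)\leq\binom{p(N)}{j}\leq\Big(\frac{e\,p(N)}{j}\Big)^j,\]
which gives $j\leq e^{1-hN}p(N)=e^{o(N)}$. A shortest cycle spells the required word.
\end{proof}

\subsection{Rotating at a common speed}
We use the asymptotic conventions of Section 5.

\begin{lemma}\label{lem:speed}
Let $\theta$ be a sequence in $\bR^d$. There are $E>0$ and a polynomial integer $q\geq1$ such that each $\|q\theta_j\|$ is negligible or equal to $Z^{-E+o(1)}$.
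\end{lemma}

\begin{proof}
Consider the coordinates $j$ for which some polynomial integer $q\geq1$ makes $\|q\theta_j\|$ negligible. Multiply $\theta$ by the product of these integers and discard these coordinates. We may thus assume that there are none, and that $d\geq1$. Let $\Lambda$ be the group of sequences $q\theta-p$, with $q\in\bZ$ polynomial and $p\in\bZ^d$. Call $v\in\Lambda$ \emph{small} if $0<|v|\leq Z^{-c}$ for some $c>0$. A small vector has $q\neq0$, so none of its coordinates is negligible. Fix $j$.

First, for each $c>0$ there is $v\in\Lambda$ with
\begin{equation}\label{eq:pigeon}
|v|=O(Z^{-c}),\qquad|v_j|\geq\tfrac12Z^{-(d+1)c}.
\end{equation}
Indeed, Dirichlet's theorem gives a polynomial $q$ with $\|q\theta_j\|\leq Z^{-(d+2)c}$, and this number is not negligible. So we can find about $Z^{(d+1)c}$ polynomial multiples of $q\theta$ whose $j$-th coordinates are $\frac12Z^{-(d+1)c}$-separated modulo $1$. Two of them are $O(Z^{-c})$-close in $\bR^d/\bZ^d$, and their difference gives \eqref{eq:pigeon}.

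Next, some small $v$ satisfies $|v_j|=Z^{-o(1)}|v|$. Suppose not. Take a maximal family $v^1,\dots,v^s$ of small vectors whose directions converge to an orthonormal family. There is $c_0>0$ with $|v^i|\leq Z^{-c_0}$ and $|v^i_j|\leq Z^{-c_0}|v^i|$ for all $i$. Take $v$ as in \eqref{eq:pigeon} with $c=c_0/(2d+2)$. Subtract from it an integer combination of the $v^i$ which is within $O(Z^{-c_0})$ of its orthogonal projection on their span. The coefficients are polynomial, so the result $v'$ lies in $\Lambda$. Its projection on the span is $O(Z^{-c_0})$, and so is $v'_j-v_j$. Hence $v'$ is small and $|v'|\geq\frac14Z^{-c_0/2}$. Its direction is thus asymptotically orthogonal to the $v^i$, contradicting maximality.

Choose such a vector $v^{(j)}$ for each $j$. After multiplying by polynomial integers, they all have norm comparable to $Z^{-E}$ for one small $E>0$. Consider $v=\sum c_jv^{(j)}$ with $c_j\in\{1,\dots,d+1\}$. For each $j$, once the other coefficients are fixed, at most one value of $c_j$ gives $|v_j|<\frac12|v^{(j)}_j|$. So some choice avoids all $d$ of these inequalities. Then $|v_j|=Z^{-E+o(1)}$ for every $j$, and $\pm v=q\theta-p$ with $q\geq1$.
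\end{proof}

\subsection{Small values on a lattice}
The gain of precision by iteration in the next lemma is in the spirit of the Solovay--Kitaev algorithm (see \cite{DN}). Limits may be taken along an ultrafilter.

\begin{lemma}\label{lem:lattice}
For all $d,b\geq1$ there are $D$ and a polynomial map $Q:\bR^D\to\bR^d$ with the following property. If a sequence of maps $F$ converges to $Q$ in $C^\infty([-1,1]^D)$ and $\beta\to0$, then there are points $y\in\beta\bZ^D\cap[-1,1]^D$ with $F(y)=O(\beta^b)$.
\end{lemma}

\begin{proof}
For $b=1$ let $Q$ be the identity. Then $F$ has a zero near the origin, which we round to the lattice.

Suppose that $Q$ works for $b$. We construct $Q'$ which works for $b+\frac14$. Choose $\eta>0$ with $\eta b\leq\frac14$ and $\eta\deg Q<\frac12$, and an integer $e$ with $\eta e>\frac12$. Put
\[Q'(u,y)=\sum_{|\iota|\leq e}u_\iota\,y^\iota,\qquad u_\iota\in\bR^d,\quad y\in\bR^D,\]
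where $\iota$ runs over multi-indices. Let $F\to Q'$. The map sending $u$ to the Taylor coefficients of $F(u,\cdot)$ at $0$, up to order $e$, converges to the identity in $C^1$. The coefficients of $\beta^{1/2}Q(\beta^{-\eta}y)$ tend to zero. So there is a lattice point $u\to0$ at which the Taylor coefficients agree with these up to $O(\beta)$. Then
\[\tilde F(y)=\beta^{-1/2}F(u,\beta^\eta y)\]
differs from $Q$ by $O(\beta^{1/2})+O(\beta^{\eta(e+1)-1/2})$, with all derivatives. Apply the hypothesis to $\tilde F$ with mesh $\beta^{1-\eta}$. It gives a point of the $\beta$-lattice at which $F=O(\beta^{1/2+(1-\eta)b})=O(\beta^{b+1/4})$.
\end{proof}

\begin{thebibliography}{BCLS}

\bibitem[BQ]{BQ} X. Bressaud and A. Quas, \emph{Rate of approximation of minimizing measures}, Nonlinearity 20 (2007).

\bibitem[BCLS]{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

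\bibitem[BCS]{BCS} M. Bridgeman, R. Canary and A. Sambarino, \emph{Bending, entropy and proper affine actions of surface groups}, arXiv:2602.20146.

\bibitem[Br]{Br} M. Brin, \emph{Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature}, Funct. Anal. Appl. 9 (1975).

\bibitem[CLT]{CLT} G. Contreras, A. Lopes and Ph. Thieullen, \emph{Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem[DGK]{DGK} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Proper affine actions for right-angled Coxeter groups}, Duke Math. J. 169 (2020).

\bibitem[DN]{DN} C. Dawson and M. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006).

\bibitem[Gh1]{Gh1} S. Ghosh, \emph{Deformation of Fuchsian representations and proper affine actions}, arXiv:2312.16655.

\bibitem[Gh2]{Gh2} S. Ghosh, \emph{Affine Anosov representations}, arXiv:2412.17422.

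\bibitem[GT]{GT} S. Ghosh and N. Treib, \emph{Affine Anosov representations and proper actions}, arXiv:1711.09712.

\bibitem[GLM]{GLM} W. Goldman, F. Labourie and G. Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. 170 (2009).

\bibitem[GM]{GM} W. Goldman and G. Margulis, \emph{Flat Lorentz 3-manifolds and cocompact Fuchsian groups}, Contemp. Math. 262 (2000).

\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[HR]{HR} C. Hobby and J. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem[KP]{KP} F. Kassel and R. Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, J. Mod. Dyn. 18 (2022).

\bibitem[KS]{KS} F. Kassel and I. Smilga, work on affine properness criteria, cited here as reported in \cite{Gh1} and \cite{BCS}.

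\bibitem[Lab]{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem[Mar]{Mar} G. Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR 272 (1983).

\bibitem[Min]{Min} I. Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. 9 (2005).

\bibitem[SZ]{SZ} P. Seymour and T. Zaslavsky, \emph{Averaging sets: a generalization of mean values and spherical designs}, Adv. Math. 52 (1984).

\bibitem[Sm1]{Sm1} I. Smilga, \emph{Proper affine actions on semisimple Lie algebras}, arXiv:1406.5906.

\bibitem[Sm2]{Sm2} I. Smilga, \emph{Proper affine actions: a sufficient criterion}, arXiv:1612.08942.

\bibitem[SW]{SW} W. Stromquist and D. Woodall, \emph{Sets on which several measures agree}, J. Math. Anal. Appl. 108 (1985).

\end{thebibliography}

\end{document}
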